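\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mag}{\mathsf{Mag}}
\newcommand{\CAs}[1]{\mathsf{CAs}^{(#1)}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Lf}{{\bullet}}
\newcommand{\La}{\mathtt{a}}
\newcommand{\Lc}{\mathrm{L}}
\newcommand{\Rc}{\mathrm{R}}
\newcommand{\Bc}{\mathrm{B}}
\newcommand{\Mk}[1]{\langle #1 \rangle}
\newcommand{\Ls}[1]{#1^{\leftarrow}}
\newcommand{\Rs}[1]{#1^{\rightarrow}}

\title[Comb associative operads]
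{Hilbert series and convergent presentations of comb associative operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We classify the elements of large arity of the comb associative operad
    $\CAs{\gamma}$, which governs the binary operations whose left and right
    bracketings of $\gamma + 1$ factors agree. It follows that its Hilbert
    series is algebraic for every $\gamma$, and we find the order of growth
    of its dimensions. We then prove that for $\gamma \geq 4$ this operad has
    no finite convergent presentation and no finite Gr\"obner basis, on any
    finite set of generators. This establishes, in a stronger form, a
    conjecture of Chenavier, Cordero, and Giraudo.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
A nonsymmetric operad encodes the identities of a type of algebras in which
the variables are neither repeated nor permuted (see \cite{LV12} for the
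general theory). The usual way to compute in an operad given by generators
and relations is to complete the relations into a convergent rewrite system
on trees or, in the linear setting, into a Gr\"obner basis \cite{DK10}. When
the result is finite, the elements of the operad are the trees avoiding
finitely many patterns, and its Hilbert series is algebraic
\cite{Row10,KP15}. When the completion does not stop, little can be concluded.
Already for monoids, the existence of a finite convergent presentation depends
on the generators \cite{KN85}, and Squier \cite{Squ87,SOK94} turned to the
relations among the relations to exclude all generating sets at once.
\smallskip

Chenavier, Cordero, and Giraudo \cite{CCG18a,CCG18b} met this difficulty for
a very simple generalization of the associative law. Their {\em comb
associative operad} $\CAs{\gamma}$ has one binary generator, subject to the
single relation
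\begin{equation*}
    (\cdots((x_1 x_2) x_3) \cdots) x_{\gamma + 1}
    = x_1 (x_2 (\cdots (x_\gamma x_{\gamma + 1}) \cdots)).
\end{equation*}
It is free for $\gamma = 1$ and it is the associative operad for
$\gamma = 2$. For $\gamma = 3$, they found by computer a convergent
presentation with eleven rules, and deduced that $\CAs{3}$ has $n + 3$
elements of each arity $n \geq 11$. For $\gamma \geq 4$, they asked in
\cite{CCG18a} for a convergent presentation and for the Hilbert series. Their
completions kept producing new rules, and they conjectured in \cite{CCG18b}
that no finite convergent rewrite system on binary trees presents these
operads. As far as we know, nothing beyond computations in small arities has
been obtained on these two questions.
\smallskip

We prove this conjecture, and we show that the conclusion persists if one
allows new generators and linear combinations of trees over any field
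(Theorem \ref{thm:no_presentation}). The obstruction is that the relations
among the instances of the defining relation are not finitely generated. This
cannot happen for a monoid with one relation, by theorems of Kobayashi
\cite{Kob00} and of Gray and Steinberg \cite{GS22}. The Hilbert series does
not detect this obstruction, since we also prove that it is algebraic for all
$\gamma$ (Theorem \ref{thm:algebraic}). For $\gamma \geq 4$, its coefficients
have order $n^{-3/2} \kappa_\gamma^n$ for an explicit algebraic number
$\kappa_\gamma$ (Theorem \ref{thm:growth}).
\smallskip

These results rest on a classification of the trees modulo the relation
(Theorem \ref{thm:classification}). Informally, an occurrence of one side of
the relation behaves as a particle which moves inside the tree. A tree with no
particle is alone in its class. A solitary particle can be brought to the root
in exactly one way. Two particles are enough to erase all the structure of a
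large tree, except for two residues modulo $\gamma - 1$.
\smallskip

The paper has four sections. Section \ref{sec:background} fixes the
definitions. The classification is established in Section \ref{sec:classes}.
It is applied to Hilbert series in Section \ref{sec:series} and to
presentations in Section \ref{sec:presentations}. The latter uses only
Lemmas \ref{lem:combs} and \ref{lem:stable} from Section \ref{sec:classes}.
No proof relies on a computer calculation.
\medskip

{\it Notations.} Throughout, $\gamma \geq 3$ is an integer,
$m := \gamma - 1$, and $\K$ is a field. Inside a tuple, $x^k$ stands for $k$
consecutive entries equal to $x$.

\section{Trees, operads, and presentations}
\label{sec:background}
This section collects the notions on trees and on rewriting used later. All
operads are nonsymmetric, and all generators have positive arity.

\subsection{Free operads}

\subsubsection{Syntax trees}
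The free operad $\Free(G)$ on a graded set $G$ consists of the {\em syntax
trees} on $G$, that is, the planar rooted trees whose internal nodes with $p$
children are labeled by elements of $G$ of arity $p$. The {\em arity} of a
tree is its number of leaves, and leaves are numbered from left to right,
starting from $1$. We write $t \circ_i s$ for the tree obtained by grafting
$s$ on the $i$-th leaf of $t$, and $t(x_1, \dots, x_n)$ for the tree obtained
by grafting each $x_i$ on the $i$-th leaf.
\medskip

A {\em context} $C$ is a map of the form
$C[s] := t \circ_i s(x_1, \dots, x_n)$, defined on the trees $s$ of arity
$n$. Such a map is injective, and we say that $s$ is a {\em factor} of
$C[s]$. A {\em subtree} consists of a node and all its descendants. The
{\em depth} of a node is its distance to the root, and the {\em height} of a
tree is the greatest depth of a leaf.

\subsubsection{Binary trees}
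The magmatic operad $\Mag$ is the free operad on one binary generator. We
denote by $\Lf$ the leaf, by $xy$ the tree with left subtree $x$ and right
subtree $y$, and by $\La := \Lf\Lf$ the generator. The {\em left comb} and the
{\em right comb} with $d$ internal nodes are defined by
\begin{equation}
    \Lc_0 := \Rc_0 := \Lf, \qquad
    \Lc_{d + 1} := \Lc_d\, \Lf, \qquad
    \Rc_{d + 1} := \Lf\, \Rc_d.
\end{equation}
For a tuple $x$ of $d + 1$ trees, we abbreviate $\Lc_d(x)$ and $\Rc_d(x)$ to
$\Lc(x)$ and $\Rc(x)$. The depths of the first and of the last leaf of $t$
are denoted by $\ell(t)$ and $r(t)$. The other leaves of $t$ are
{\em interior}. Likewise, a position in a tuple is {\em interior} if it is
neither the first nor the last one.

\subsection{Comb associative operads}

\subsubsection{Definition and first invariants}
Let $\equiv$ be the smallest equivalence relation on $\Mag$ such that
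$C[\Lc_\gamma] \equiv C[\Rc_\gamma]$ for all contexts $C$. It is an operad
congruence, and $\CAs{\gamma}$ is the quotient of $\Mag$ by $\equiv$. A
{\em class} always means an equivalence class of $\equiv$. Taking mirror
images preserves $\equiv$, and this is the symmetry to which we appeal in the
proofs.
\medskip

A tree is {\em frozen} if neither $\Lc_\gamma$ nor $\Rc_\gamma$ is a factor
of it, that is, if all its subtrees $s$ satisfy $\ell(s) < \gamma$ and
$r(s) < \gamma$. A frozen tree is alone in its class. The {\em type} of $t$ is
the pair $(\ell(t), r(t))$ taken modulo $m$. An application of the relation
changes each of these two numbers by $0$ or $\pm m$, so that equivalent trees
have the same type.

\subsubsection{Marked trees}
A {\em marked tree} is a tree whose internal nodes are binary, except for
exactly one node with $\gamma + 1$ children, called the {\em mark}. The tree
having the mark as root and $x_1, \dots, x_{\gamma + 1}$ as subtrees below it
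is written $\Mk{x_1, \dots, x_{\gamma + 1}}$. The two {\em resolutions}
$\lambda(T)$ and $\rho(T)$ of a marked tree $T$ are obtained by substituting
$\Lc_\gamma$ and $\Rc_\gamma$, respectively, for the mark.
\medskip

Let $\Gamma$ be the graph whose vertices are the binary trees and which has,
for each marked tree $T$, one edge joining $\lambda(T)$ and $\rho(T)$. The
classes are the vertex sets of the connected components of $\Gamma$.

\subsection{Convergent presentations}
\label{subsec:convergent}
Let $\mathcal{O}$ be an operad in $\K$-vector spaces. A {\em finite convergent
presentation} of $\mathcal{O}$ consists of a finite graded set $G$, a
surjective operad morphism $\pi : \K\Free(G) \to \mathcal{O}$, and finitely
many {\em rules} $s \to g$. Here $s$ is a syntax tree with at least one
internal node, and $g$ is a linear combination of syntax trees of the same
arity with $\pi(s) = \pi(g)$. We require the following two properties.
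\begin{enumerate}[label = ({\it P\arabic*})]
    \item \label{item:order}
    There is a well-founded partial order $<$ on the syntax trees of each
    arity, preserved by contexts, such that for any rule $s \to g$, all trees
    appearing in $g$ are smaller than $s$.
    \item \label{item:basis}
    The {\em irreducible} trees, those having no left member of a rule as a
    factor, have linearly independent images under $\pi$.
\end{enumerate}
A finite Gr\"obner basis provides such a presentation. So does a finite
terminating and confluent rewrite system presenting a set-theoretic operad,
after linearization: one declares $t' < t$ when $t$ rewrites into $t'$ in at
least one step.

\section{From combs to congruence classes}
\label{sec:classes}
We attach here to each class a nonnegative integer, its rank. We then describe
separately the classes of rank one and those of higher rank.

\subsection{Long combs}
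For $k \geq 1$, let $\Bc_k := \Rc_{km + 1}$. This tree has arity $km + 2$,
and $\Bc_1 = \Rc_\gamma$. The first assertion below is already in
\cite{CCG18b}.

\begin{Lemma} \label{lem:combs}
    Let $k \geq 1$ and $N := km + 2$.
    \begin{enumerate}[label = {\rm (\roman*)}]
        \item \label{item:mirror}
        We have $\Lc_{km + 1} \equiv \Bc_k$.
        \item \label{item:expand}
        We have $\Bc_k \circ_i \Lc_m \equiv \Bc_{k + 1}$ for $i < N$, and
        $\Bc_k \circ_i \Rc_m \equiv \Bc_{k + 1}$ for $i > 1$.
        \item \label{item:root}
        A tree having $\Bc_k$ as a factor is equivalent to $\Bc_k(x)$ for
        some tuple $x$.
        \item \label{item:hop}
        If $k \geq 2$ and the leaves $i$ and $i + m$ of $\Bc_k$ are interior,
        then $\Bc_k \circ_i \La \equiv \Bc_k \circ_{i + m} \La$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    For $i < N$, the tree $\Bc_k \circ_i \Lc_m$ has the subtree
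    $\Lc_m \Rc_{N - i - 1} = \Lc(\Lf^\gamma, \Rc_{N - i - 1})$. Replacing it
    by $\Rc(\Lf^\gamma, \Rc_{N - i - 1})$ gives $\Bc_{k + 1}$, which is the
    first half of \ref{item:expand}. Since
    $\Lc_{(k + 1)m + 1} = \Lc_{km + 1} \circ_1 \Lc_m$, assertion
    \ref{item:mirror} follows by induction on $k$. The second half of
    \ref{item:expand} then holds by symmetry.
    \smallskip

    For any trees $x_0, \dots, x_N$, we have
    \begin{align}
        x_0\, \Bc_k(x_1, \dots, x_N)
        & = \Bc_k(x_0, \dots, x_{N - 2}, x_{N - 1} x_N),
        \label{equ:up_right} \\
        \Bc_k(x_0, \dots, x_{N - 1})\, x_N
        & \equiv \Bc_k(x_0 x_1, x_2, \dots, x_N),
        \label{equ:up_left}
    \end{align}
    the second line being a consequence of \ref{item:mirror}. Each of these
    identities brings an occurrence of $\Bc_k$ one step closer to the root,
    whence \ref{item:root}.
    \smallskip

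    In \ref{item:hop}, the leaf $i$ of $\Bc_{k - 1}$ is interior. Since
    $\Lc_\gamma = \Lc_m \circ_1 \La$ and
    $\Rc_\gamma = \Rc_m \circ_{m + 1} \La$, assertion \ref{item:expand} gives
    \begin{equation*}
        \Bc_k \circ_i \La
        \equiv \Bc_{k - 1} \circ_i \Lc_\gamma
        \equiv \Bc_{k - 1} \circ_i \Rc_\gamma
        \equiv \Bc_k \circ_{i + m} \La. \qedhere
    \end{equation*}
\end{proof}

The {\em rank} of a class, and of each of its trees, is the greatest $k$ such
that the class contains a tree having $\Bc_k$ as a factor. It is $0$ if there
is no such $k$, so that the trees of rank $0$ are the frozen ones.
\medskip

A tuple $(x_1, \dots, x_N)$ of trees is {\em expandable} if
$\ell(x_i) \geq m$ for some $i < N$, or $r(x_i) \geq m$ for some $i > 1$. By
Lemma \ref{lem:combs}\ref{item:expand}, a tree having a subtree $\Bc_k(x)$
with $x$ expandable has rank at least $k + 1$.

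\subsection{Classes of rank one}

\subsubsection{Shifts and stable tuples}
Let $x = (x_1, \dots, x_{\gamma + 1})$ be a tuple of binary trees. Its
{\em arity} is the sum of the arities of its entries. Its {\em left shift} and
its {\em right shift} are
\begin{align}
    \Ls{x} & := (y, z, x_2, \dots, x_\gamma)
    && \mbox{if } x_1 = yz, \\
    \Rs{x} & := (x_2, \dots, x_\gamma, y, z)
    && \mbox{if } x_{\gamma + 1} = yz.
\end{align}
They are undefined when $x_1$, respectively $x_{\gamma + 1}$, is a leaf. When
they are defined, they have a smaller arity than $x$, and
\begin{equation} \label{equ:shifts}
    \Lc(x) = \Lc(\Ls{x})\, x_{\gamma + 1}, \qquad
    \Rc(x) = x_1\, \Rc(\Rs{x}).
\end{equation}
We say that $x$ is {\em quiet} if it is not expandable and all its entries are
frozen. It is {\em stable} if all the tuples obtained from $x$ by a possibly
empty sequence of shifts are quiet.

\subsubsection{The class of a stable tuple}

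\begin{Lemma} \label{lem:stable}
    Let $x$ be a stable tuple. Then, the connected component of $\Gamma$
    containing the edge $\Mk{x}$ has no cycle, and $\Mk{x}$ is its only edge
    whose mark is the root.
\end{Lemma}
\begin{proof}
    We define a subgraph $\Gamma(x)$ of $\Gamma$ recursively. Its
    {\em left part} is the image of $\Gamma(\Ls{x})$ under
    $t \mapsto t\, x_{\gamma + 1}$ if $\Ls{x}$ is defined, and is the single
    vertex $\Lc(x)$ otherwise. Its {\em right part} is the image of
    $\Gamma(\Rs{x})$ under $t \mapsto x_1 t$ if $\Rs{x}$ is defined, and is
    the single vertex $\Rc(x)$ otherwise. The graph $\Gamma(x)$ consists of
    these two parts and of the edge $\Mk{x}$, which joins them by
    \eqref{equ:shifts}. It is connected and has an edge, so that none of its
    vertices is frozen. The following three steps are proved by induction on
    the arity of $x$.
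    \smallskip

    First, $\Gamma(x)$ has no cycle, and $\Mk{x}$ is its only edge marked at
    the root. It is enough to check that the two parts are disjoint. The
    vertices of the left part have the frozen tree $x_{\gamma + 1}$ as right
    subtree. If $\Rs{x}$ is defined, those of the right part have a right
    subtree which is not frozen. The case where $\Ls{x}$ is defined is
    symmetric, and the remaining case follows from $\Lc(x) \ne \Rc(x)$.
    \smallskip

    Second, any vertex $t \ne \Lc(x)$ of $\Gamma(x)$ satisfies
    \begin{equation} \label{equ:branch}
        \ell(t) \leq \ell(x_1) + 1.
    \end{equation}
    This is an equality in the right part. In the left part, we have
    $x_1 = yz$ and $t = t' x_{\gamma + 1}$ for a vertex
    $t' \ne \Lc(\Ls{x})$ of $\Gamma(\Ls{x})$. Then
    $\ell(t) = \ell(t') + 1 \leq \ell(y) + 2 = \ell(x_1) + 1$. As
    $\ell(x_1) < m$, it follows from \eqref{equ:branch} that $\Lc(x)$ is the
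    only vertex $t$ with $\ell(t) \geq \gamma$. By symmetry, $\Rc(x)$ is the
    only one with $r(t) \geq \gamma$.
    \smallskip

    Third, any marked tree $T$ having a resolution $t$ in $\Gamma(x)$ is an
    edge of $\Gamma(x)$. If the mark is the root, the second step gives
    $T = \Mk{x}$. Suppose that it is not the root and, by symmetry, that $t$
    lies in the left part. If $\Ls{x}$ is defined, then
    $T = T' x_{\gamma + 1}$ because $x_{\gamma + 1}$ is frozen, and $T'$ is
    an edge of $\Gamma(\Ls{x})$ by induction. Otherwise, $x_1 = \Lf$ and
    $t = \Lc(x)$. The proper subtrees of $t$ are then the subtrees of the
    frozen trees $x_i$ and the trees $s_i := \Lc(x_1, \dots, x_i)$ with
    $2 \leq i \leq \gamma$. Since $\ell(s_i) = i - 1 < \gamma$ and
    $r(s_i) = r(x_i) + 1 < \gamma$, no such $T$ exists.
    \smallskip

    Hence, $\Gamma(x)$ is a whole connected component of $\Gamma$.
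\end{proof}

\begin{Proposition} \label{prop:rank_one}
    Sending $x$ to the class of $\Rc(x)$ defines a bijection from the stable
    tuples to the classes of rank one.
\end{Proposition}
\begin{proof}
    Let $x$ be stable. By Lemma \ref{lem:stable}, $\Rc(x') \equiv \Rc(x)$
    implies $x' = x$ for any tuple $x'$ of length $\gamma + 1$, so the map is
    injective. If $\Rc(x)$ had rank at least two, it would be equivalent to
    some $\Bc_2(y)$ by Lemma \ref{lem:combs}\ref{item:root}. This last tree
    is of the form $\Rc_\gamma(x')$ with $r(x'_{\gamma + 1}) \geq m$, and $x$
    would be expandable. The rank is therefore one.
    \smallskip

    Conversely, a class of rank one contains some $\Rc_\gamma(x)$. Assume that
    a sequence of shifts leads from $x$ to a tuple $x'$ which is not quiet. By
    \eqref{equ:shifts}, the class contains a tree with a subtree $\Rc(x')$. An
    entry of $x'$ which is not frozen is equivalent to both $\Lc_\gamma(y)$
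    and $\Rc_\gamma(y)$ for some $y$. Replacing it by the appropriate one, we
    may assume that $x'$ is expandable. The rank is then at least two, a
    contradiction.
\end{proof}

\subsection{Classes of higher rank}

\subsubsection{Increasing the rank}
By Lemma \ref{lem:combs}\ref{item:hop}, for $k \geq 2$, the class of
$\Bc_k(x)$ is unchanged by the move
\begin{equation} \label{equ:hop}
    (y_0 y_1, y_2, \dots, y_{m + 1})
    \longleftrightarrow
    (y_0, \dots, y_{m - 1}, y_m y_{m + 1})
\end{equation}
performed on $m + 1$ consecutive interior positions of $x$. This move can be
used to turn any long path into a comb.

\begin{Lemma} \label{lem:growth}
    Let $k \geq 2$ and let $x$ be a tuple of length $km + 2$ having an entry
    of height at least $m\gamma$. Then, $\Bc_k(x)$ has rank at least $k + 1$.
\end{Lemma}
\begin{proof}
    Assume that the rank is $k$. Call a tuple $y$ {\em present} if some tree
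    of the class has $\Bc_k(y)$ as a subtree. No present tuple is expandable.
    Fix a downward path of $m\gamma$ internal nodes starting at the root of an
    entry of $x$. We build a sequence of present tuples, each with a
    {\em tracked} entry. A step splits the tracked entry $yz$ into two entries
    $y$ and $z$, and tracks the one in which the path continues.
    \smallskip

    As long as the tracked entry is the last one, apply \eqref{equ:up_right}
    from right to left. The last entry $e$ of $x$ satisfies $r(e) < m$, so
    that the tracked entry becomes interior after at most $m - 1$ steps. The
    first entry is handled in the same way with \eqref{equ:up_left}. Now
    choose $2m$ consecutive interior positions including the tracked one, and
    renumber them from $1$ to $2m$.
    \smallskip

    Let $p$ be the position of the tracked entry $yz$. If $p \leq m$, apply
    \eqref{equ:hop} from left to right on the positions $p, \dots, p + m$.
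    This puts $y$ at $p$ and $z$ at $p + 1$. If $p > m$, apply it from right
    to left on the positions $p - m, \dots, p$. This puts $y$ at $p - 1$ and
    $z$ at $p$. Since every interior entry $e$ satisfies $\ell(e) < m$ and
    $r(e) < m$, the value of $p$ changes after at most $m - 1$ steps. Hence,
    $p$ reaches the set $\{m, m + 1\}$ in at most $(m - 1)^2$ steps, and it
    never leaves this set.
    \smallskip

    A step with $p = m$ replaces the entry $e$ at position $2m$ by a tree of
    the form $e' e$, and does not affect position $1$. A step with $p = m + 1$
    replaces the entry $e$ at position $1$ by a tree of the form $e e'$, and
    does not affect position $2m$. Among the next $2m - 1$ steps, at least $m$
    are of the same kind, and they produce an expandable tuple. The total
    number of steps is at most
    $(m - 1) + (m - 1)^2 + (2m - 1) = m\gamma - 1$, so that the path is long
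    enough. This is a contradiction.
\end{proof}

\subsubsection{Periodic trees}
For $d \in \{1, m\}$, a tree $t$ is {\em $d$-periodic} if
$t \circ_i \La \equiv t \circ_{i + d} \La$ whenever its leaves $i$ and $i + d$
are interior. This property depends only on the class of $t$. We shall use the
identity
\begin{equation} \label{equ:thompson}
    (t \circ_p \La) \circ_q \La = (t \circ_q \La) \circ_{p + 1} \La,
    \qquad q < p.
\end{equation}

\begin{Lemma} \label{lem:periodic}
    Let $t$ be a $d$-periodic tree of arity $N \geq 3m + 2$ and let $j$ be an
    interior leaf of $t$. Then, $t \circ_j \La$ is $d$-periodic.
\end{Lemma}
\begin{proof}
    Let $i \geq 2$ with $i + d \leq N$. The interval $[i - 1, i + d]$ contains
    at most two integers congruent to $j$ modulo $d$ if $d = m$, and three if
    $d = 1$. In both cases, the interval $[2, N - 1]$ contains more of them.
    Without changing the class of $t \circ_j \La$, we can thus assume that
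    $j > i + d$ or $j < i - 1$. In the first case, by \eqref{equ:thompson},
    \begin{equation*}
        (t \circ_j \La) \circ_i \La
        = (t \circ_i \La) \circ_{j + 1} \La
        \equiv (t \circ_{i + d} \La) \circ_{j + 1} \La
        = (t \circ_j \La) \circ_{i + d} \La.
    \end{equation*}
    In the second one,
    \begin{equation*}
        (t \circ_j \La) \circ_i \La
        = (t \circ_{i - 1} \La) \circ_j \La
        \equiv (t \circ_{i - 1 + d} \La) \circ_j \La
        = (t \circ_j \La) \circ_{i + d} \La. \qedhere
    \end{equation*}
\end{proof}

\begin{Lemma} \label{lem:B4}
    The tree $\Bc_4$ is $1$-periodic.
\end{Lemma}
\begin{proof}
    Denote by $c(p, q, s)$ the class of
    $((\Bc_3 \circ_p \La) \circ_q \La) \circ_s \La$, the three grafts being
    made on interior leaves. By Lemmas \ref{lem:combs}\ref{item:hop} and
    \ref{lem:periodic}, it depends only on the residues of $p$, $q$, and $s$
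    modulo $m$. Any two residues have representatives in $[2, 2m + 1]$ in a
    prescribed strict order. Hence, \eqref{equ:thompson} gives, for all
    residues,
    \begin{equation}
        c(p, q, s) = c(q, p + 1, s), \qquad c(p, q, s) = c(p, s, q + 1).
    \end{equation}
    Applying each of these twice, we get
    $c(p, q, s) = c(p + 1, q + 1, s) = c(p, q + 1, s + 1)$. Therefore,
    \begin{equation}
        c(p, 2, 2) = c(p, 2, 3) = c(p + 1, 3, 3) = c(p + 1, 2, 2).
    \end{equation}
    Take $3 \leq p \leq m + 2$ and graft $\Lc_{m - 2}$ on the second leaf of
    the two extreme members. Since
    \begin{equation}
        (\Bc_3 \circ_p \La) \circ_2 \Lc_m
        = (\Bc_3 \circ_2 \Lc_m) \circ_{p + m} \La
        \equiv \Bc_4 \circ_{p + m} \La,
    \end{equation}
    and likewise for $p + 1$, we obtain
    $\Bc_4 \circ_i \La \equiv \Bc_4 \circ_{i + 1} \La$ for
    $m + 3 \leq i \leq 2m + 2$. As $\Bc_4$ is $m$-periodic, the result
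    follows.
\end{proof}

\begin{Proposition} \label{prop:collapse}
    Two trees of rank at least four having the same arity and the same type
    are equivalent.
\end{Proposition}
\begin{proof}
    For $0 \leq p, q < m$, set
    \begin{equation}
        Q_{p, q} := \Bc_4(\Lc_p, \Lf^{4m}, \Rc_q).
    \end{equation}
    This tree has type $(p + 1, q + 1)$. Let us check that it is
    $1$-periodic. By Lemma \ref{lem:B4}, the class of $Q_{p, q} \circ_i \La$
    is the same for all $i$ with $p + 2 \leq i \leq p + 4m + 1$. Moreover,
    $Q_{p, q} \equiv \Lc(\Lf^{p + 4m + 1}, \Rc_q)$. If $p \geq 1$, the first
    $4m + 2$ leaves of this last tree form a subtree
    $\Lc_{4m + 1} \equiv \Bc_4$, so that the class is also the same for all
    $i$ with $2 \leq i \leq 4m + 1$. These two ranges overlap. The remaining
    interior leaves, which belong to $\Rc_q$, are treated symmetrically. By
    Lemma \ref{lem:periodic} and induction, all the trees obtained from
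    $Q_{p, q}$ by a given number of successive grafts of $\La$ on interior
    leaves are equivalent.
    \smallskip

    Now let $t$ have rank $k \geq 4$. Then $t \equiv \Bc_k(x)$ for a tuple $x$
    which is not expandable, so that $p := \ell(x_1)$ and
    $q := r(x_{km + 2})$ are smaller than $m$. By Lemma
    \ref{lem:combs}\ref{item:expand},
    $\Bc_k \equiv \Bc_4 \circ_2 \Lc_{(k - 4)m}$. Thus, $t$ is equivalent to a
    tree obtained from $Q_{p, q}$ by grafts of $\La$ on interior leaves. The
    type of $t$ determines $p$ and $q$, and its arity then determines the
    number of grafts.
\end{proof}

Identity \eqref{equ:thompson} is the defining relation of Thompson's group
$F$, and Proposition \ref{prop:collapse} is an analog, in a fixed arity, of
the fact that the proper quotients of $F$ are abelian \cite{CFP96}. The link
between $F$ and generalized associative laws is studied in \cite{GG06}.

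\subsection{The classification}
Let $f_n$ be the number of frozen trees of arity $n$, let $s_n$ be the number
of stable tuples of arity $n$, and set $n_0 := (3m + 2)\, 2^{m\gamma}$.

\begin{Theorem} \label{thm:classification}
    For $n \geq n_0$, the elements of $\CAs{\gamma}(n)$ are, without
    repetition, the classes of the frozen trees, the classes of the trees
    $\Rc(x)$ with $x$ stable, and one class of rank at least four of each
    type. In particular,
    \begin{equation} \label{equ:dimension}
        \# \CAs{\gamma}(n) = f_n + s_n + (\gamma - 1)^2.
    \end{equation}
\end{Theorem}
\begin{proof}
    The first two families are the classes of rank zero and, by Proposition
    \ref{prop:rank_one}, of rank one. A class of rank $k \in \{2, 3\}$
    contains a tree $\Bc_k(x)$. By Lemma \ref{lem:growth}, the entries of $x$
    have height less than $m\gamma$, so that the arity of the class is less
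    than $n_0$. By Proposition \ref{prop:collapse}, each type has at most one
    class of arity $n$ and rank at least four. It has at least one, since the
    trees $Q_{p, q}$ have arity at most $6m \leq n_0$ and grafts on interior
    leaves preserve the type.
\end{proof}

For instance, let $\gamma = 3$. The two interior entries of a quiet tuple have
arity at most $2$. By looking at the two shifts, we see that the extreme
entries of a stable tuple have arity at most $3$, whence $s_n = 0$ for
$n \geq 11$. Since $f_n = n - 1$ for $n \geq 2$ by \eqref{equ:frozen} below,
\eqref{equ:dimension} gives the value $n + 3$ found in \cite{CCG18a}.
\medskip

For $\gamma = 4$, the numbers of frozen trees of arities $5$, $6$, $7$, $8$
are $12$, $30$, $76$, $196$, and the numbers of $5$-tuples of these arities
are $1$, $5$, $20$, $75$. All these tuples are stable, except for eight
expandable tuples of arity $8$. The only class of higher rank in these arities
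is that of $\Bc_2$. We obtain the dimensions $13$, $35$, $96$, $264$, which
agree with the computations of \cite{CCG18a}.

\section{Hilbert series}
\label{sec:series}
Let $H_\gamma(t) := \sum_n \# \CAs{\gamma}(n)\, t^n$. By Theorem
\ref{thm:classification}, its study reduces to that of
$F(t) := \sum_n f_n t^n$ and $S(t) := \sum_n s_n t^n$.

\subsection{Frozen trees and growth}
Let $Y(t)$ count, by arity, the frozen trees $x$ with
$\ell(x) \leq \gamma - 2$. These are the trees $\Lc(\Lf, x_1, \dots, x_j)$
where $0 \leq j \leq \gamma - 2$ and the $x_i$ are frozen trees with
$r(x_i) \leq \gamma - 2$. A tree $xy$ is frozen if and only if $x$ and $y$ are
frozen, $\ell(x) \leq \gamma - 2$, and $r(y) \leq \gamma - 2$. By symmetry,
this gives
\begin{equation} \label{equ:frozen}
    F = t + Y^2, \qquad Y = t\, \varphi(Y), \qquad
    \varphi(y) := 1 + y + \dots + y^{\gamma - 2}.
\end{equation}

\begin{Theorem} \label{thm:growth}
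    Let $\gamma \geq 4$ and
    $\kappa_\gamma := \min_{y > 0} \varphi(y) / y$. There are positive
    constants $c$ and $c'$, depending on $\gamma$, such that for all
    $n \geq 1$,
    \begin{equation}
        c\, n^{-3/2} \kappa_\gamma^n
        \leq \# \CAs{\gamma}(n) \leq
        c'\, n^{-3/2} \kappa_\gamma^n.
    \end{equation}
\end{Theorem}
\begin{proof}
    The polynomial $\varphi$ has nonnegative coefficients, a nonzero constant
    term, and degree at least two, and it is aperiodic. The singular inversion
    theorem \cite[Theorem VI.6]{FS09} states that under these conditions, the
    solution of $Y = t\, \varphi(Y)$ has a unique dominant singularity, which
    is of square-root type and is located at $1 / \kappa_\gamma$. Hence, for
    each $j \geq 1$, the coefficient of $t^n$ in $Y^j$ is asymptotic to a
    positive multiple of $n^{-3/2} \kappa_\gamma^n$. By \eqref{equ:frozen},
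    the same holds for $F$ and for $F^{\gamma + 1}$. The entries of a stable
    tuple are frozen, so that $s_n$ is at most the coefficient of $t^n$ in
    $F^{\gamma + 1}$. We conclude by \eqref{equ:dimension}, as
    $\kappa_\gamma > 1$.
\end{proof}

For $\gamma = 4$, the coefficients of $Y$ are the Motzkin numbers and
$\kappa_4 = 3$. The next value is $\kappa_5 \approx 3.61$.

\subsection{Stable tuples and algebraicity}

\subsubsection{Locality of the shifts}
Shifts read a tuple at both ends, so that stability could a priori depend on a
comparison between two distant parts of it. The next lemma excludes this. Each
entry of a tuple obtained from $x$ by shifts is the subtree at a well-defined
node of a well-defined entry of $x$, and we say that it {\em descends} from
this entry. Set $h := (2\gamma)^{\gamma - 1}$.

\begin{Lemma} \label{lem:locality}
    Let $x$ be a tuple of $\gamma + 1$ frozen trees. After any sequence of $h$
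    shifts, all the entries descend from the same entry of $x$.
\end{Lemma}
\begin{proof}
    The {\em offset} of a tuple of the sequence is the number of right shifts
    minus the number of left shifts performed to reach it. Index the entries
    of a tuple of offset $o$ by $o + 1, \dots, o + \gamma + 1$. A right shift
    deletes the entry of index $o + 1$, and splits the entry $yz$ of index
    $o + \gamma + 1$ into $y$, which keeps this index, and $z$. A left shift
    deletes the entry of index $o + \gamma + 1$, and splits the entry $yz$ of
    index $o + 1$ into $y$ and $z$, the latter keeping this index. The other
    entries and their indices are unchanged.
    \smallskip

    We claim that for $0 \leq w < \gamma$, a run of consecutive tuples whose
    offsets lie in an interval $[o, o + w]$ has at most $(2\gamma)^w$ terms.
    This is clear for $w = 0$. In such a run, the entry of index
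    $o + \gamma + 1$ always exists and is never the first one. It is modified
    exactly by the shifts starting from the offset $o$, each of which replaces
    it by its left subtree. Since it is frozen, there are at most $\gamma - 1$
    such shifts. The run thus consists of at most $\gamma$ tuples of offset
    $o$ and at most $\gamma$ runs with offsets in $[o + 1, o + w]$. By
    induction, it has at most
    $\gamma + \gamma (2\gamma)^{w - 1} \leq (2\gamma)^w$ terms.
    \smallskip

    Our sequence has $h + 1$ terms, so two of them have offsets differing by
    $\gamma$. Choose two such terms $x'$ and $x''$, in this order, as close as
    possible in the sequence. By symmetry, assume that their offsets are $o$
    and $o + \gamma$. Between them, the right shifts split entries of index at
    least $o + \gamma + 1$, while the left shifts only produce entries of
    index at most $o + \gamma$. Therefore, all the entries of index at least
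    $o + \gamma + 1$ descend from the last entry of $x'$. This applies to all
    the entries of $x''$, and hence to those of all later tuples.
\end{proof}

\subsubsection{Regularity}
We use the theorem of Doner \cite{Don70} and of Thatcher and Wright
\cite{TW68}: a set of syntax trees on a finite graded set which is definable
in monadic second-order logic is {\em regular}, that is, recognized by a
finite deterministic bottom-up tree automaton. Such an automaton can be
computed from the formula.

\begin{Proposition} \label{prop:regular}
    The set of the trees $\Mk{x}$, where $x$ is stable, is regular.
\end{Proposition}
\begin{proof}
    Being of the form $\Mk{x}$ with frozen binary entries is a first-order
    property. Assume that it holds, and let the shifts act on tuples of nodes
    of $\Mk{x}$, starting from the children of the root. Then $x$ is stable if
    and only if no reachable tuple of nodes carries an expandable tuple of
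    subtrees.
    \smallskip

    Let $\Omega$ be the finite set of the $(\gamma + 1)$-tuples of words of
    length at most $h + 1$ on $\{1, \dots, \gamma + 1\}$. For a node $v$ and
    $\omega \in \Omega$, let $v\omega$ be the tuple of the descendants of $v$
    with these addresses, when they exist. Every reachable tuple has this
    form. Indeed, one can take for $v$ the root if at most $h$ shifts were
    performed, and otherwise Lemma \ref{lem:locality} applies to the last $h$
    shifts.
    \smallskip

    For fixed $\omega$ and $\omega'$, the conditions ``$v\omega$ is
    expandable'' and ``$v'\omega'$ is a shift of $v\omega$'' are first-order
    in $v$ and $v'$. Now $x$ is stable if and only if there is a family
    $(X_\omega)_{\omega \in \Omega}$ of sets of nodes such that
    \begin{enumerate}[label = {\rm (\alph*)}]
        \item the root belongs to $X_{(1, \dots, \gamma + 1)}$;
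        \item if $v \in X_\omega$ and $v'\omega'$ is a shift of $v\omega$,
        then $v' \in X_{\omega'}$;
        \item if $v \in X_\omega$, then $v\omega$ exists and is not
        expandable.
    \end{enumerate}
    This is a monadic second-order condition.
\end{proof}

\begin{Theorem} \label{thm:algebraic}
    For any $\gamma \geq 3$, the Hilbert series of $\CAs{\gamma}$ is
    algebraic, and a system of polynomial equations defining it can be
    computed from $\gamma$. It is not rational when $\gamma \geq 4$.
\end{Theorem}
\begin{proof}
    Consider an automaton given by Proposition \ref{prop:regular}. For each
    state $q$, let $A_q(t)$ count by arity the binary trees evaluating to $q$.
    Then $A_q$ is the sum of the products $A_{q'} A_{q''}$ over the
    transitions $(q', q'') \mapsto q$, plus $t$ if $q$ is the state of the
    leaf. This polynomial system is proper, so the $A_q$ are algebraic. The
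    series $S$ is a polynomial in the $A_q$, and $F$ is algebraic by
    \eqref{equ:frozen}. By Theorem \ref{thm:classification},
    \begin{equation}
        H_\gamma(t) = F(t) + S(t)
        + \frac{(\gamma - 1)^2\, t^{n_0}}{1 - t} + E(t),
    \end{equation}
    where the polynomial $E$ counts the classes of rank at least two and arity
    less than $n_0$. All these data are computable. Finally, the coefficients
    of a rational series cannot have the order of growth given by Theorem
    \ref{thm:growth}.
\end{proof}

\section{Nonexistence of finite convergent presentations}
\label{sec:presentations}
We first show that a finite convergent presentation would force the cycles of
$\Gamma$ to be generated by local ones. We then construct, for
$\gamma \geq 4$, cycles which are not.

\subsection{A necessary condition}
Let $G$ be a graded set and let $\mathcal{R}$ be a finite family of elements
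of $\K\Free(G)$, each having a fixed arity. An {\em $\mathcal{R}$-marked tree}
is a syntax tree on $G \sqcup \mathcal{R}$ with exactly one node labeled in
$\mathcal{R}$. The linear map $\partial$ substitutes for this node the
corresponding element of $\K\Free(G)$, and a {\em syzygy} is an element of the
kernel of $\partial$.
\medskip

Let $D$ be a tree with exactly two nodes labeled in $\mathcal{R}$, and let
$\partial_1 D$ and $\partial_2 D$ be obtained by performing the substitution
at only one of them. Then $\partial_1 D - \partial_2 D$ is a syzygy, called a
{\em commutation}. A syzygy is {\em $b$-local} if it is a linear combination
of commutations and of elements $C[z]$, where $C$ is a context of $\Free(G)$
and $z$ is a syzygy of arity at most $b$.
\medskip

For $G = \{\La\}$ and $\mathcal{R} = \{\Lc_\gamma - \Rc_\gamma\}$, we recover
the marked trees of Section \ref{sec:background}, with
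$\partial T = \lambda(T) - \rho(T)$. The syzygies then form the cycle space of
$\Gamma$ over $\K$, and we call them the {\em syzygies of $\Gamma$}.
\medskip

The next statement is an instance of Squier's argument \cite{Squ87,SOK94},
combined with the proof of the diamond lemma \cite{Ber78}. Resolutions of
operads built on the same principle appear in \cite{DK13,MR20}. We give a
direct proof of the form needed here.

\begin{Proposition} \label{prop:squier}
    If $\K\CAs{\gamma}$ has a finite convergent presentation, then there is an
    integer $b$ such that all the syzygies of $\Gamma$ are $b$-local.
\end{Proposition}
\begin{proof}
    Take a presentation as in Section \ref{subsec:convergent}, and let
    $\mathcal{R}$ be the family of the differences $s - g$ of the members of
    its rules. The {\em source} of an $\mathcal{R}$-marked tree $T$ is
    obtained by substituting $s$ for the node labeled by $s - g$. Thus,
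    $\partial T$ is the source of $T$ minus a combination of smaller trees. By
    \ref{item:order}, any tree $t$ is a combination of irreducible trees and
    of elements $\partial T$ whose sources are at most $t$. By
    \ref{item:basis}, any $u \in \ker \pi$ is therefore of the form
    $\partial X$, where each source in $X$ is at most some tree appearing
    in~$u$.
    \smallskip

    Let $b$ bound the arities of the finitely many trees which are the union
    of two occurrences of left members sharing an internal node. Let $T_1$ and
    $T_2$ have the same source $t$. We claim that $T_1 - T_2$ is a $b$-local
    syzygy plus a combination of $\mathcal{R}$-marked trees with sources
    smaller than $t$. If the two occurrences in $t$ share no internal node,
    the commutation obtained by marking both of them proves the claim.
    Otherwise, $T_1 = C[S_1]$ and $T_2 = C[S_2]$, where $S_1$ and $S_2$ have
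    the same source $t'$, of arity at most $b$. Then $\partial (S_1 - S_2)$
    lies in $\ker \pi$ and involves only trees smaller than $t'$. It equals
    $\partial X$ with all sources in $X$ smaller than $t'$, and the syzygy
    $C[S_1 - S_2 - X]$ proves the claim.
    \smallskip

    Select one $\mathcal{R}$-marked tree for each possible source. By the
    claim and well-founded induction, any syzygy is a $b$-local syzygy plus a
    combination of selected trees. This combination is itself a syzygy. It is
    zero, since otherwise a maximal source in it would not cancel under
    $\partial$. Hence, all the syzygies of $(G, \mathcal{R})$ are $b$-local.
    \smallskip

    It remains to change the generators. By freeness, there are operad
    morphisms $\phi : \K\Mag \to \K\Free(G)$ and
    $\psi : \K\Free(G) \to \K\Mag$ commuting with the projections onto
    $\K\CAs{\gamma}$. The projection of $\K\Mag$ is injective in arity two, so
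    $\psi\phi$ is the identity. Choose a combination $\eta$ of
    $\mathcal{R}$-marked trees with
    $\partial \eta = \phi(\Lc_\gamma - \Rc_\gamma)$ and, for each
    $u \in \mathcal{R}$, a combination $\theta_u$ of marked trees with
    $\partial \theta_u = \psi(u)$, all of the appropriate arities. Let $\Phi$
    apply $\phi$ to the binary nodes of a marked tree and substitute $\eta$
    for its mark. Define $\Psi$ in the same way from $\psi$ and the
    $\theta_u$. Then $\partial \Phi = \phi \partial$ and
    $\partial \Psi = \psi \partial$. Moreover, $\Psi$ preserves arities, sends
    a commutation to a combination of commutations, and sends $C[z]$ to a
    combination of elements $C'[\Psi z]$. It thus preserves $b$-local
    syzygies.
    \smallskip

    The only marked tree of arity $\gamma + 1$ is $\Mk{\Lf^{\gamma + 1}}$.
    Since $\partial \Psi \eta = \Lc_\gamma - \Rc_\gamma$, we have
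    $\Psi \eta = \Mk{\Lf^{\gamma + 1}}$, and $\Psi\Phi$ is the identity. Any
    syzygy $z$ of $\Gamma$ is then the image under $\Psi$ of the $b$-local
    syzygy $\Phi z$.
\end{proof}

\subsection{A family of nonlocal syzygies}
From now on, $\gamma \geq 4$, that is, $m \geq 3$. We build a long corridor
along which the mark can travel, with a two-state switch at each end. The mark
can operate a switch only by going there. Operating the two switches
alternately, twice each, gives a closed walk in $\Gamma$, much like the
commutator of two distant lamps in a lamplighter group.

\subsubsection{Corridors}
Let $n \geq \gamma$, and let $w = (w_0, \dots, w_{2n + m - 1})$ be a sequence
of binary trees such that $w_j = y_j z_j$ is not a leaf for $j < 2n$. Define
trees $Z_j$ and tuples $x^{(j)}$, for $0 \leq j \leq 2n$, by $Z_{2n} := \Lf$
and
\begin{equation}
    Z_j := w_{j + m} (Z_{j + 1}\, \Lf) \quad (j < 2n), \qquad
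    x^{(j)} := (w_j, \dots, w_{j + m - 1}, Z_j, \Lf).
\end{equation}
Define also maps $K_j$ on trees by $K_0[t] := t$ and
$K_{j + 1}[t] := K_j[(y_j (z_j t))\, \Lf]$. We consider the marked trees
\begin{equation}
    U_j := K_j\big[\Mk{x^{(j)}}\big], \qquad
    V_j := K_j\big[
    \Mk{y_j, z_j, w_{j + 1}, \dots, w_{j + m - 1}, Z_j}\, \Lf\big],
\end{equation}
the second one being defined for $j < 2n$. Their marks have depths $3j$ and
$3j + 1$, and the sequence $w$ can be read off any $U_j$. Directly from the
definitions, $\lambda(V_j) = \lambda(U_j)$ and $\rho(V_j) = \rho(U_{j + 1})$.
Hence,
\begin{equation} \label{equ:corridor}
    P(w) := \sum_{j = 0}^{2n - 1} (V_j - U_j)
    \qquad \mbox{satisfies} \qquad
    \partial P(w) = \rho(U_0) - \rho(U_{2n}).
\end{equation}

\begin{Lemma} \label{lem:corridor}
    If $w_j = \La$ for all $j$, then $U_n$ has coefficient zero in every
    syzygy of $\Gamma$.
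\end{Lemma}
\begin{proof}
    The tuples reachable from $x^{(0)}$ by shifts are of the three forms
    \begin{equation}
        (\La^m, Z_j, \Lf), \qquad
        (\Lf, \Lf, \La^{m - 1}, Z_j), \qquad
        (\Lf, \La^m, Z_{j + 1}\, \Lf).
    \end{equation}
    Indeed, each of them has a leaf at one end and so admits at most one
    shift. This shift leads from the first form to the second, from the second
    to the third, and from the third to the first with $j + 1$ in place of
    $j$. We have $\ell(Z_j) \leq 2$, $r(Z_j) \leq 2$,
    $\ell(Z_j\, \Lf) \leq 3$, and $r(Z_j\, \Lf) = 1$. As $\gamma \geq 4$, all
    the entries are frozen. As $m \geq 3$ and $Z_{j + 1}\, \Lf$ occurs only in
    last position, none of these tuples is expandable. Thus, $x^{(0)}$ is
    stable. By Lemma \ref{lem:stable}, the component of $\Gamma$ containing
    $U_0$, which also contains $U_n$, has no cycle.
\end{proof}

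\subsubsection{Switches}
By Lemma \ref{lem:combs}\ref{item:expand}, there is a combination $\theta$ of
marked trees of arity $2\gamma$ such that
\begin{equation} \label{equ:switch}
    \partial \theta = \Rc_\gamma \circ_2 \Rc_m - \Rc_\gamma \circ_3 \Rc_m.
\end{equation}
These marked trees have $\gamma - 1$ binary nodes, so that their marks have
depth less than $\gamma$. For $\sigma, \tau \in \{1, 2\}$, let
$w^{\sigma\tau}$ be the sequence whose terms are all equal to $\La$, except
that
\begin{align}
    (w_1, w_2) & :=
    \begin{cases}
        (\Rc(\La, \Lf^m), \La) & \mbox{if } \sigma = 1, \\
        (\La, \Rc(\Lf^m, \La)) & \mbox{if } \sigma = 2,
    \end{cases} \label{equ:top} \\
    (w_{2n + 1}, w_{2n + 2}) & :=
    \begin{cases}
        (\Rc_m, \La) & \mbox{if } \tau = 1, \\
        (\Lf, \Rc(\Lf^m, \La)) & \mbox{if } \tau = 2.
    \end{cases} \label{equ:bottom}
\end{align}
We denote by $U_j^{\sigma\tau}$ the corresponding marked trees $U_j$.

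\begin{Lemma} \label{lem:cycle}
    There is a syzygy of $\Gamma$ in which $U_n^{11}$ has coefficient $-1$.
\end{Lemma}
\begin{proof}
    Since $m \geq 3$, the trees $w_1$ and $w_2$ are the second and third
    entries of $x^{(0)}$, and the other entries do not depend on $\sigma$. The
    two pairs of \eqref{equ:top} arise from the same sequence
    $(\La, \Lf^m, \La)$ by applying $\Rc_m$ to its first or to its last
    $m + 1$ terms. Grafting suitable trees on the leaves of
    \eqref{equ:switch}, we get
    \begin{equation}
        \rho(U_0^{1\tau}) - \rho(U_0^{2\tau}) = \partial \alpha_\tau,
    \end{equation}
    where all the marks in $\alpha_\tau$ have depth less than $\gamma$.
    Likewise, the pairs of \eqref{equ:bottom} are the second and third entries
    of $x^{(2n)}$, and they arise from $(\Lf^{m + 1}, \La)$. As $K_{2n}$ does
    not depend on $\tau$, we get
    \begin{equation}
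        \rho(U_{2n}^{\sigma 1}) - \rho(U_{2n}^{\sigma 2})
        = \partial \beta_\sigma,
    \end{equation}
    where all the marks in $\beta_\sigma$ have depth at least $6n$. By
    \eqref{equ:corridor},
    \begin{equation}
        P(w^{11}) - P(w^{21}) - P(w^{12}) + P(w^{22})
        - \alpha_1 + \alpha_2 + \beta_1 - \beta_2
    \end{equation}
    is a syzygy. Its only terms with a mark of depth $3n$ are the four trees
    $U_n^{\sigma\tau}$, and these are distinct.
\end{proof}

\begin{Lemma} \label{lem:local}
    Let $b \geq 1$ and $n := b + \gamma$. Then, $U_n^{11}$ has coefficient
    zero in every $b$-local syzygy of $\Gamma$.
\end{Lemma}
\begin{proof}
    Set $T := U_n^{11}$. Call {\em left chain} a sequence of binary nodes,
    each being the left child of the previous one, and define {\em right
    chains} symmetrically. A marked tree appearing in a commutation has a
    chain of $\gamma$ nodes. Let us check that $T$ has none.
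    \smallskip

    Outside the subtree at the mark, $T$ is made of the pieces
    $(y_j (z_j\, \cdot\,))\, \Lf$, where $(y_j, z_j)$ is $(\Lf, \Lf)$ or
    $(\La, \Rc_{m - 1})$. There, the left chains have at most three nodes, and
    the right chains have at most three nodes or lie inside $\Rc_{m - 1}$.
    Below the mark, $T$ is made of copies of $\La$ and of the pieces
    $w_j (\,\cdot\; \Lf)$, where $w_j$ is $\La$ or $\Rc_m$. There, the left
    chains have at most three nodes, and the right chains have at most two
    nodes or lie inside $\Rc_m$. All chains thus have fewer than $\gamma$
    nodes, and $T$ appears in no commutation.
    \smallskip

    Now let $z$ be a syzygy of arity at most $b$, and assume that $T$ appears
    in $C[z]$. Then $T = C[T']$ for a marked tree $T'$ with a nonzero
    coefficient in $z$. This tree has fewer than $b$ internal nodes, and they
    are all at distance less than $b$ from the mark. Let $T^\circ$ be the tree
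    $U_n$ of Lemma \ref{lem:corridor}. The tree $T$ is obtained from $T^\circ$
    by grafting trees on leaves coming from $w_1$ and from $w_{2n + 1}$. These
    leaves are at distance at least $3n - 5$ and $2(n + 1 - m)$, respectively,
    from the mark, and both numbers exceed $b$. Hence, $T'$ is also a factor
    of $T^\circ$, say $T^\circ = C^\circ[T']$. Since $C^\circ$ is injective,
    $T^\circ$ has a nonzero coefficient in the syzygy $C^\circ[z]$. This
    contradicts Lemma \ref{lem:corridor}.
\end{proof}

\subsubsection{Conclusion of the argument}

\begin{Theorem} \label{thm:no_presentation}
    Let $\gamma \geq 4$. For any field $\K$, the operad $\K\CAs{\gamma}$ has
    no finite convergent presentation. In particular, whatever the finite set
    of generators, $\CAs{\gamma}$ is not presented by a finite terminating and
    confluent rewrite system, and $\K\CAs{\gamma}$ has no finite Gr\"obner
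    basis.
\end{Theorem}
\begin{proof}
    By Lemmas \ref{lem:cycle} and \ref{lem:local}, for each $b$ there is a
    syzygy of $\Gamma$ which is not $b$-local. Proposition \ref{prop:squier}
    gives the result.
\end{proof}

Together with the classical cases $\gamma \leq 2$ and the presentation of
$\CAs{3}$ given in \cite{CCG18a}, this shows that $\CAs{\gamma}$ has a finite
convergent presentation exactly when $\gamma \leq 3$.

\section*{Concluding remarks and open questions}
The difference between $\gamma = 3$ and $\gamma \geq 4$ is carried by the
classes of rank one. There are finitely many of them in the first case, while
in the second one they contain arbitrarily long corridors. A finite automaton
recognizes the stable tuples, which keeps the Hilbert series algebraic, but no
finite set of rules accounts for what happens at both ends of a corridor.
\medskip

Theorem \ref{thm:algebraic} gives an algorithm for the Hilbert series, and not
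a closed formula. Our bounds $n_0$ and $h$ are too large for a practical
computation, and we do not know the minimal polynomial of $H_4$. The bound
$n_0$ is not sharp, since \eqref{equ:dimension} holds from $n = 11$ on when
$\gamma = 3$. It would be interesting to know whether the true threshold grows
polynomially with $\gamma$.
\medskip

Finally, Proposition \ref{prop:squier} and its proof remain valid for the
quotient of $\Mag$ by any single relation between two distinct trees of the
same arity. One may ask for which relations the syzygies are $b$-local for
some $b$, and whether, for one relation, this condition is also sufficient for
a finite convergent presentation to exist.

\begin{thebibliography}{CCG18b}

\bibitem[Ber78]{Ber78}
G.~M. Bergman.
\newblock The diamond lemma for ring theory.
\newblock {\em Adv. Math.}, 29:178--218, 1978.

\bibitem[CCG18a]{CCG18a}
C.~Chenavier, C.~Cordero, and S.~Giraudo.
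\newblock Generalizations of the associative operad and convergent rewrite
systems.
\newblock arXiv:1808.06181, 2018.

\bibitem[CCG18b]{CCG18b}
C.~Chenavier, C.~Cordero, and S.~Giraudo.
\newblock Quotients of the magmatic operad: lattice structures and convergent
rewrite systems.
\newblock arXiv:1809.05083, 2018.

\bibitem[CFP96]{CFP96}
J.~W. Cannon, W.~J. Floyd, and W.~R. Parry.
\newblock Introductory notes on Richard Thompson's groups.
\newblock {\em Enseign. Math.}, 42:215--256, 1996.

\bibitem[DK10]{DK10}
V.~Dotsenko and A.~Khoroshkin.
\newblock Gr\"obner bases for operads.
\newblock {\em Duke Math. J.}, 153:363--396, 2010.

\bibitem[DK13]{DK13}
V.~Dotsenko and A.~Khoroshkin.
\newblock Quillen homology for operads via Gr\"obner bases.
\newblock {\em Doc. Math.}, 18:707--747, 2013.

\bibitem[Don70]{Don70}
J.~Doner.
\newblock Tree acceptors and some of their applications.
\newblock {\em J. Comput. System Sci.}, 4:406--451, 1970.

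\bibitem[FS09]{FS09}
P.~Flajolet and R.~Sedgewick.
\newblock {\em Analytic Combinatorics}.
\newblock Cambridge University Press, 2009.

\bibitem[GG06]{GG06}
R.~Geoghegan and F.~Guzm\'an.
\newblock Associativity and Thompson's group.
\newblock {\em Contemp. Math.}, 394:113--135, 2006.

\bibitem[GS22]{GS22}
R.~D. Gray and B.~Steinberg.
\newblock A Lyndon's identity theorem for one-relator monoids.
\newblock {\em Selecta Math.}, 28, 2022. arXiv:1910.09914.

\bibitem[KN85]{KN85}
D.~Kapur and P.~Narendran.
\newblock A finite Thue system with decidable word problem and without
equivalent finite canonical system.
\newblock {\em Theoret. Comput. Sci.}, 35:337--344, 1985.

\bibitem[Kob00]{Kob00}
Y.~Kobayashi.
\newblock Finite homotopy bases of one-relator monoids.
\newblock {\em J. Algebra}, 229:547--569, 2000.

\bibitem[KP15]{KP15}
A.~Khoroshkin and D.~Piontkovski.
\newblock On generating series of finitely presented operads.
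\newblock {\em J. Algebra}, 426:377--429, 2015.

\bibitem[LV12]{LV12}
J.-L. Loday and B.~Vallette.
\newblock {\em Algebraic Operads}.
\newblock Springer, 2012.

\bibitem[MR20]{MR20}
P.~Malbos and I.~Ren.
\newblock Shuffle polygraphic resolutions for operads.
\newblock arXiv:2012.15718, 2020.

\bibitem[Row10]{Row10}
E.~S. Rowland.
\newblock Pattern avoidance in binary trees.
\newblock {\em J. Combin. Theory Ser. A}, 117:741--758, 2010.

\bibitem[SOK94]{SOK94}
C.~C. Squier, F.~Otto, and Y.~Kobayashi.
\newblock A finiteness condition for rewriting systems.
\newblock {\em Theoret. Comput. Sci.}, 131:271--294, 1994.

\bibitem[Squ87]{Squ87}
C.~C. Squier.
\newblock Word problems and a homological finiteness condition for monoids.
\newblock {\em J. Pure Appl. Algebra}, 49:201--217, 1987.

\bibitem[TW68]{TW68}
J.~W. Thatcher and J.~B. Wright.
\newblock Generalized finite automata theory with an application to a decision
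problem of second-order logic.
\newblock {\em Math. Systems Theory}, 2:57--81, 1968.

\end{thebibliography}

\end{document}
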